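\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\LARGE\bf Heisenberg ferromagnets on expanders\\[2mm]
and the universality of the isotropic model}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The partition function of the spin-$\half$ Heisenberg ferromagnet with equal
couplings between all $N$ spins is known to reduce to a single integral, which
determines its finite size behavior. We extend this description to any spin and
to couplings within a small, $N$-independent distance of the isotropic ones in
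operator norm. Nearest-neighbor models on Ramanujan graphs and on random regular
graphs of large fixed degree $d$ are included. The exponent in the integral is
no longer explicit, but its derivatives up to a prescribed order are proved to
be bounded uniformly in $N$, on a temperature interval containing the
transition.

From this we obtain one formula for the heat capacity, accurate to
$\cO(N^{-1/2})$ above, inside and below the critical region. The transition has
width $N^{-1/2}$, the critical exponents are those of mean field theory, and the
total spin has a universal distribution on the scale $N^{3/4}$. We also locate
the transition to order $1/d$.
\end{abstract}

\section{Introduction}

The infinite range Ising model is the simplest example of a phase transition
rounded by finite size. In a temperature interval of width $N^{-1/2}$ its
magnetization is of order $N^{3/4}$, and is distributed as the exponential of a
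quartic polynomial \cite{ellis}. Equal couplings are not needed for this. Deb
and Mukherjee \cite{deb} found the same critical distribution on well connected
regular graphs with degree large compared to $\sqrt N$, and Prodromidis and Sly
\cite{sly} recently determined it on sparse random graphs.

The quantum counterpart is the isotropic infinite range Heisenberg model of
Kittel and Shore \cite{kitsho}. For spin $\half$, van der Sijs \cite{sijs}
reduced its partition function to one integral and derived three expansions of
the heat capacity: above, below and very close to the transition. Its
thermodynamic limit was treated rigorously by T\'oth and Penrose \cite{toth},
and Bj\"ornberg, Fr\"ohlich and Ueltschi \cite{bfu} obtained the critical
exponents for every spin. These calculations, and their extension to block
models \cite{brr}, rely on permutation symmetry.

Without that symmetry less is known. Macroscopic cycles occur at low temperature
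in the loop representation of the spin-$\half$ model on Hamming graphs
\cite{akm} and on sparse random graphs \cite{poud}. The critical temperature on
a tree of large degree is known to first order beyond mean field theory
\cite{bu}. A recent preprint \cite{openai} establishes spontaneous magnetization
at low temperature on cubic lattices of dimension at least three. These results
do not determine the order of the transition or its finite size behavior.

Here we determine both for an open set of couplings around the isotropic model,
large enough to contain graphs of bounded degree. We assume no symmetry and no
condition on short cycles. To our knowledge the critical region of a quantum
Heisenberg ferromagnet has not been derived before on such graphs.

Section \ref{model} defines the models. In section \ref{structure} we write the
partition function as a single integral and state the basic estimate on its
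exponent. Section \ref{finite} derives the heat capacity and the distribution of
the total spin. The basic estimate is proved in appendices \ref{appA} and
\ref{appB}, and the position of the transition is calculated in appendix
\ref{appC}.

\section{The Heisenberg model on an expander}
\label{model}

Consider $N$ spins of magnitude $s\in\{\half,1,\frac32,\ldots\}$, with total
spin $\vec S$ and Hamiltonian
\be
H=-\sum_{i<j}J_{ij}\,\vec s_i\cdot\vec s_j ,\qquad J_{ij}=J_{ji}\ge0 .
\ee
The isotropic model has $J_{ij}=1/N$. We measure the deviation from it by the
matrix $A$ with entries $A_{ij}=J_{ij}-1/N$ for $i\ne j$ and $A_{ii}=0$, and
assume
\be
\|A\|\le\ep ,\qquad \max_i\sum_j|A_{ij}|\le K . \label{hyp}
\ee
Here $\|A\|$ is the operator norm. The number $\ep>0$ will be small, but
independent of $N$.

The main example is a $d$-regular graph with $J_{ij}=1/d$ on its edges. Suppose
that the eigenvalues of its adjacency matrix, apart from the largest, are at
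most $\Lambda\sqrt d$ in absolute value. Then \eqref{hyp} holds with $K=2$ and
$\ep=(\Lambda+1)/\sqrt d$. One can take $\Lambda=2$ for non-bipartite Ramanujan
graphs \cite{lps}, and also for random regular graphs of fixed degree with
probability tending to one \cite{friedman}.

The isotropic model has its transition at inverse temperature
\be
\bt_0=\frac{3}{s(s+1)} .
\ee
We shall work in the range $\bt\le\bt_1$, where $\bt_1>\bt_0$ is fixed and
\be
sK\bt_1<2\pi . \label{range}
\ee
For $K=2$ this allows $\bt_1=\frac32\bt_0$ for every $s$, because
$9/(s+1)\le6$. For the isotropic model $K$ can be arbitrarily small, so any
$\bt_1$ is allowed.

Constants $c,C>0$, and those implied by $\cO(\cdot)$, may depend on $s$, $K$,
the temperature range and the number of derivatives considered. They never
depend on $N$, $\ep$ or the couplings. We write $\tr$ for the trace over spin
states normalized by $\tr I=1$.

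\section{Structure of the partition function}
\label{structure}

The Hamiltonian splits into commuting parts,
\be
H=H_A-\frac{\vec S^{\,2}}{2N}+\half s(s+1),\qquad
H_A=-\sum_{i<j}A_{ij}\,\vec s_i\cdot\vec s_j .
\ee
For a fixed component $a$ the operators $s_i^a$ commute, so
$\pm\sum_{ij}A_{ij}s^a_is^a_j\le\ep\sum_i(s_i^a)^2$. Hence
\be
\|H_A\|\le\half s(s+1)\,\ep N . \label{HA}
\ee
Define
\be
F(\bt,t)=\frac1N\ln\tr e^{-\bt H_A+tS^z},\qquad
f(t)=\ln\frac{\sinh(s+\half)t}{(2s+1)\sinh\half t} .
\ee
Both functions are even in $t$, and $F=f$ when $A=0$.

Since $H_A$ is rotation invariant, there are numbers $z_S\ge0$ such that
\be
e^{NF}=\sum_Sz_S\,\frac{\sinh(S+\half)t}{\sinh\half t},\qquad
Z=\tr e^{-\bt H}=e^{-\bt s(s+1)/2}\sum_Sz_S(2S+1)\,e^{qS(S+1)/2},
\ee
where $q=\bt/N$. The Gaussian integral
\be
\int_0^\infty dt\;t\,\sinh\big[(S+\half)t\big]\,e^{-t^2/2q}
=\sqrt{\pi q^3/8}\;(2S+1)\,e^{q(S+\frac12)^2/2} \label{gauss}
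\ee
therefore gives
\be
Z=\sqrt{\frac{8}{\pi q^3}}\;e^{-q/8-\bt s(s+1)/2}
\int_0^\infty dt\;t\,\sinh\half t\;
\exp N\Big[F(\bt,t)-\frac{t^2}{2\bt}\Big] . \label{Z}
\ee
For $A=0$ and $s=\half$ this is the integral of ref.~\cite{sijs}, after
rescaling $t$ and shifting the zero of energy.

The variable $t$ has an exact meaning. The normalized integrand of
\eqref{gauss} is the density of the length of a three-dimensional Gaussian
vector with nonzero mean. So the normalized integrand of \eqref{Z} is the
density of
\be
t=\big|\,q(S+\half)\,e+\sqrt q\,g\,\big| , \label{coupling}
\ee
where $S$ has its thermal distribution, $e$ is the unit vector along the
$z$-axis, and $g$ is an independent standard Gaussian vector in $\mathbb R^3$.
In particular
\be
\E\,t^2=q^2\big(\langle\vec S^{\,2}\rangle+\tfrac14\big)+3q . \label{second}
\ee

These identities hold for arbitrary couplings, and are useful only if $F$ can be
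controlled. Our basic result is the following.

\medskip\noindent
{\em For every integer $k$ there is an $\ep_0=\ep_0(s,K,\bt_1,k)>0$ such that,
if \eqref{hyp} and \eqref{range} hold with $\ep\le\ep_0$, then for all $N$}
\be
\big|\partial_\bt^m\partial_t^n\,[F(\bt,t)-f(t)]\big|\le C\sqrt\ep
\qquad(m+n\le k,\ \ 0\le\bt\le\bt_1,\ \ t\in\mathbb R). \label{main}
\ee

In particular the joint cumulants of $H_A$ and $S^z$ up to order $k$, in the
ensemble defining $F$, are $\cO(N)$. The usual high temperature expansion does
not give this, since it needs $\bt K$ to be small and we must go beyond $\bt_0$.

The proof treats static and fluctuating parts of the spins differently. In an
arbitrary static field, the response of one spin at a nonzero Matsubara
frequency is at most $s/2\pi$. Condition \eqref{range} thus keeps these modes
subcritical, and appendix \ref{appA} sums them by a convergent expansion. What
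remains is a classical system with a positive weight. Appendix \ref{appB} treats
it by using that $A$ is small on $\ell^p$ for fixed finite $p\ge2$, although it
is not small on $\ell^\infty$.

Several ingredients are borrowed. Eliminating the nonzero frequencies is the
idea behind effective classical potentials \cite{fk}. The use of a small
operator norm to obtain a convex action for the auxiliary field follows
Bauerschmidt and Bodineau \cite{bb}. Estimates of $\ell^p$ type for convex
actions in many variables go back to Sj\"ostrand and Helffer \cite{hs}.

\section{Finite size behavior}
\label{finite}

The results are expressed through the function
\be
L(\zeta)=\ln\int_0^\infty dy\,\sqrt y\;e^{\zeta y-y^2/2} .
\ee
Let $C_V=N^{-1}\bt^2\partial_\bt^2\ln Z$ be the heat capacity per spin, and fix
$\bt_-\in(0,\bt_0)$. We shall prove the following.

\medskip\noindent
{\em Assume \eqref{hyp} and \eqref{range}, with $\ep$ below a constant
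independent of $N$. Then the equation
\be
\bt_c\,\partial_t^2F(\bt_c,0)=1 \label{bc}
\ee
has exactly one solution in $[\bt_-,\bt_1]$. There are a constant $D$ and
functions $C_{\rm reg}(\bt)$ and $\Delta(\bt)$, Lipschitz uniformly in $N$, such
that with
\be
\tau=\frac{\bt-\bt_c}{\bt_c},\qquad \Delta_c=\Delta(\bt_c),\qquad
\zeta=\sqrt{N\Delta_c}\;\tau
\ee
one has, uniformly for $\bt_-\le\bt\le\bt_1$,
\begin{align}
C_V&=C_{\rm reg}(\bt)+\Delta(\bt)\,L''(\zeta)+\cO(N^{-1/2}), \label{CV}\\
\langle\vec S^{\,2}\rangle&=D\,N^{3/2}L'(\zeta)\,
\big[1+\cO(|\tau|+N^{-1/2})\big]. \label{S2}
\end{align}
If $N\to\infty$ and $\zeta$ tends to a finite limit $\zeta_0$, the distribution
of $\vec S^{\,2}/(DN^{3/2})$ converges to the one with density
\be
\sqrt y\;\exp\big[\zeta_0y-\half y^2-L(\zeta_0)\big],\qquad y>0 . \label{law}
\ee
Up to errors $\cO(\sqrt\ep)$, the constants have their isotropic values}
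\be
\bt_c=\bt_0,\qquad C_{\rm reg}(\bt_c)=0,\qquad
\Delta_c=\frac{5s(s+1)}{s^2+(s+1)^2},\qquad
D=\frac{2\sqrt{\Delta_c}}{\bt_0}. \label{values}
\ee

We begin by identifying these quantities. Put $x=t^2$ and
\be
\Psi(\bt,x)=\frac{x}{2\bt}-F(\bt,\sqrt x),
\ee
so that the weight in \eqref{Z} is $\sinh(\half\sqrt x)\,e^{-N\Psi}dx$.
Subscripts on $\Psi$ will denote derivatives. For an even function $G$,
\[
\frac{d}{dx}G(\sqrt x)=\half\int_0^1dv\,G''(v\sqrt x),
\]
which is again even in $\sqrt x$. Thus \eqref{main} with $k=6$ shows that the
derivatives of $\Psi$ up to third order differ by $\cO(\sqrt\ep)$ from those for
$A=0$.

Since $|\partial_tF|\le s$, we have $\Psi(\bt,x)-\Psi(\bt,0)\ge x/4\bt$ for
$x\ge x_1=(4s\bt_1)^2$. This region contributes exponentially little to all
averages below.

The zeros of $e^f$ are $\pm it_n$, where $t_n=2\pi n/(2s+1)$ and $n\ge1$ is not
a multiple of $2s+1$. Hence $f(\sqrt x)=\sum_n\ln(1+x/t_n^2)$, which has a
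strictly negative second derivative. For small $\ep$ it follows that
\be
\Psi_{xx}\ge c,\qquad \Psi_{\bt x}\le-c\qquad(0\le x\le x_1). \label{convex}
\ee
Moreover $\Psi_x(\bt,0)=\half(\bt^{-1}-\bt_0^{-1})+\cO(\sqrt\ep)$. So
\eqref{bc}, which says $\Psi_x(\bt_c,0)=0$, has a unique solution, and
$\bt_c=\bt_0+\cO(\sqrt\ep)$.

By \eqref{convex}, $\Psi$ has a unique minimum $x_*(\bt)$, which is Lipschitz in
$\bt$. It vanishes for $\tau\le0$. For $\tau>0$ it solves $\Psi_x=0$ and lies
between $c\tau$ and $C\tau$. Also $x_*\le x_1/16$, because
$\sqrt{x_*}=\bt\,\partial_tF$. With all derivatives taken at $(\bt,x_*)$, define
\be
\lambda=\Psi_{xx},\qquad C_{\rm reg}=-\bt^2\Psi_{\bt\bt},\qquad
\Delta=\frac{\bt^2\Psi_{\bt x}^2}{\lambda},\qquad
D=\frac{1}{\bt_c^2\sqrt{\lambda(\bt_c)}} .
\ee
The first three are Lipschitz in $\bt$. The values \eqref{values} follow from
\be
f(t)=\frac{t^2}{2\bt_0}-\frac{(2s+1)^4-1}{2880}\,t^4+\cdots. \label{fexp}
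\ee

Next we approximate the weight uniformly in $\bt$. Let
\be
y=\sqrt{N\lambda}\,x,\qquad y_*=\sqrt{N\lambda}\,x_*,\qquad
\hat\zeta=y_*-\sqrt{N/\lambda}\;\Psi_x(\bt,x_*) .
\ee
Then $y_*=\max(\hat\zeta,0)$. Write $\hat\zeta_-=\max(-\hat\zeta,0)$. Taylor's
theorem gives
\be
N[\Psi(\bt,x)-\Psi(\bt,x_*)]=\hat\zeta_-y+\half(y-y_*)^2
+\cO(N^{-1/2}|y-y_*|^3),
\ee
and by \eqref{convex} the left side is at least $\hat\zeta_-y+c(y-y_*)^2$. The
factor $x^{-1/2}\sinh\half\sqrt x$ is smooth and positive. After division by a
constant, the weight on $x\le x_1$ therefore differs from
\be
\sqrt y\,\exp\big[-\hat\zeta_-y-\half(y-y_*)^2\big]
\ \propto\ \sqrt y\;e^{\hat\zeta y-y^2/2} \label{modelw}
\ee
by at most
\be
CN^{-1/2}\big(1+|y-y_*|^3\big)\sqrt y\,
\exp\big[-\hat\zeta_-y-c(y-y_*)^2\big]. \label{errw}
\ee
The total mass of \eqref{modelw} is of order $(1+\hat\zeta)^{1/2}$ for
$\hat\zeta\ge0$ and of order $(1+|\hat\zeta|)^{-3/2}$ for $\hat\zeta\le0$. Its
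part with $x>x_1$ is exponentially small. The integral of \eqref{errw},
multiplied by any fixed power of $|y-y_*|$, is at most $CN^{-1/2}$ times this
mass. So the two normalized weights, and their moments in $y-y_*$, agree to
$\cO(N^{-1/2})$. This gives
\be
\E y=L'(\hat\zeta)+\cO(N^{-1/2}),\quad
\Var y=L''(\hat\zeta)+\cO(N^{-1/2}),\quad \E|y-y_*|^n\le C_n . \label{mom}
\ee
Differentiate \eqref{Z} twice, and expand $\Psi_\bt$ and $\Psi_{\bt\bt}$ around
$x_*$. With \eqref{mom} we find
\be
C_V=\bt^2\big[-\E\Psi_{\bt\bt}+N\Var\Psi_\bt\big]+\cO(N^{-1})
=C_{\rm reg}+\Delta\,L''(\hat\zeta)+\cO(N^{-1/2}). \label{CVhat}
\ee
Similarly, \eqref{second} gives
\be
\langle\vec S^{\,2}\rangle
=\frac{N^{3/2}}{\bt^2\sqrt\lambda}\,L'(\hat\zeta)+\cO(N). \label{Shat}
\ee

It remains to replace $\hat\zeta$ by $\zeta$. Since $\Psi_x(\bt_c,0)=0$, we have
$\Psi_x(\bt,x_*)=\Psi_{\bt x}\bt_c\tau+\lambda x_*+\cO(\tau^2)$, and so
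$\hat\zeta=\zeta\,[1+\cO(|\tau|)]$. By \eqref{convex} the ratio
$\hat\zeta/\zeta$ also lies between two positive constants on the whole
interval. Laplace's method gives
\be
L(\zeta)={\rm const}+\cO(\zeta^{-2})+
\begin{cases}\half\zeta^2+\half\ln\zeta,&\zeta\to+\infty,\\[1mm]
-\frac32\ln|\zeta|,&\zeta\to-\infty.\end{cases} \label{Las}
\ee
These expansions hold in complex sectors and may be differentiated. Hence
\be
|L'''|\le\frac{C}{(1+|\zeta|)^3},\qquad |\zeta|L''\le CL',\qquad
L'\ge\frac{c}{1+|\zeta|} .
\ee
The first bound gives
$|L''(\hat\zeta)-L''(\zeta)|\le C|\zeta\tau|(1+|\zeta|)^{-3}\le CN^{-1/2}$, which
turns \eqref{CVhat} into \eqref{CV}. The other two turn \eqref{Shat} into
\eqref{S2}. Finally, if $\zeta\to\zeta_0$ then $y$ has the limit distribution
\eqref{law}. By \eqref{coupling}, $t-qS$ is of order $N^{-1/2}$, while $t$ is of
order $N^{-1/4}$. Thus $y-\vec S^{\,2}/(DN^{3/2})\to0$ in probability, and the
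proof is complete.

Let us spell out what these formulas say. As $L''$ goes from $0$ at
$\zeta=-\infty$ to $1$ at $\zeta=+\infty$, the heat capacity makes a jump
$\Delta_c$, spread over a width $N^{-1/2}$. For $N^{-1/2}\ll|\tau|\ll1$,
eq.~\eqref{S2} gives
\be
\frac{\langle\vec S^{\,2}\rangle}{N}\simeq\frac{3D}{2\sqrt{\Delta_c}\,|\tau|}
\quad(\tau<0),\qquad
\frac{\langle\vec S^{\,2}\rangle}{N^2}\simeq D\sqrt{\Delta_c}\;\tau
\quad(\tau>0).
\ee
So the transition is continuous, the susceptibility has exponent $1$, and the
magnetization has exponent $\half$.

For $A=0$ and $s=\half$ we have $\Delta_c=\frac32$. Near $\zeta=0$,
eq.~\eqref{CV} becomes
\be
C_V\simeq\tfrac32L''(0)+(\tfrac32)^{3/2}L'''(0)\sqrt N\,\tau
\approx0.61+0.36\sqrt N\,\tau .
\ee
This is the critical expansion of ref.~\cite{sijs}, whose $\tau$ has the
opposite sign. The leading finite size corrections on the two sides of the
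transition are the tails \eqref{Las} of the same function.\footnote{They are
$3/(2N\tau^2)$ above and $-1/(2N\tau^2)$ below the critical temperature.
Ref.~\cite{sijs} gives the second without the factor $\half$.}

The order persists at all lower temperatures. Indeed, \eqref{Z} with $A=0$ gives
$\tr\exp(\bt\vec S^{\,2}/2N)\ge e^{3c\bt N}$ at $\bt=\bt_1$, for some $c>0$ and
large $N$. Jensen's inequality extends this to $\bt\ge\bt_1$. For small $\ep$,
\eqref{HA} gives $\|H_A\|\le cN/2$. The thermal probability of
$\vec S^{\,2}\le2cN^2$ is then at most $e^{-c\bt N}$.

On regular graphs we can also say where the critical region lies. Appendix
\ref{appC} proves the following.

\medskip\noindent
{\em For the $d$-regular graphs of section \ref{model}, with $\Lambda$ fixed and
$d_0(s,\Lambda)\le d\le N^{3/4}$,}
\be
\frac{\bt_c}{\bt_0}=1+\frac1d\Big(1+\frac{3}{4s(s+1)}\Big)+\cO(d^{-9/8}).
\label{shift}
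\ee

Thus for $d\ll\sqrt N$ the mean field temperature lies outside the critical
region, although the scaling functions are unchanged. Corrections of this type
are familiar from formal expansions around mean field theory \cite{vlp}. For
$s=\half$, the coefficient $2$ in \eqref{shift} agrees with the result of
ref.~\cite{bu} for a tree with $d-1$ descendants per site.

\section{Conclusion}

The single integral for the isotropic Heisenberg model needs only rotation
invariance, and its exponent remains smooth when the complete graph is replaced
by a sufficiently good expander. This fixes the finite size behavior of the heat
capacity and the total spin, for every spin and also at bounded degree. Inside
the critical region, the couplings enter only through the four numbers $\bt_c$,
$C_{\rm reg}(\bt_c)$, $\Delta_c$ and $D$.

These numbers are defined for each finite system. They converge to
\eqref{values} if $\ep\to0$, however slowly. At fixed degree we have shown only
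that they stay close to those values. The degree must exceed a constant which we
have not estimated, and the heat capacity formula is limited to the range
\eqref{range}. It would be interesting to treat small degrees and graphs with an
arbitrary spectral gap. Nearest-neighbor models on lattices of fixed dimension
do not satisfy \eqref{hyp} with small $\ep$, and are not covered.

\appendix

\section{Rewriting the partition function as a classical one}
\label{appA}

In this appendix and the next we prove \eqref{main}. It suffices to bound all
derivatives of $F$ of orders $1$ to $2k$ by constants. Indeed, $F-f=\cO(\ep)$ by
\eqref{HA}, and \eqref{main} then follows from the Landau--Kolmogorov inequality
on rectangles of a fixed size,
\be
\|G\|_{C^n}\le C\,\|G\|_{C^0}^{1-n/m}\,\|G\|_{C^m}^{n/m}\qquad(n\le m).
\label{LK}
\ee
For bounded $N$ the derivatives of $F$ are bounded, being cumulants of bounded
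commuting operators. We therefore assume that $N$ exceeds a suitable constant.

\subsection*{Separating the static mode}

Introduce commuting symbols $\sg^a(u)$, where $u\in[0,1]$ is imaginary time. For
$h\in\mathbb C^3$ and $u_1>\cdots>u_n$ put
\be
[\sg^{a_1}(u_1)\cdots\sg^{a_n}(u_n)]_h=
\tr\big(e^{(1-u_1)h\cdot\vec s}s^{a_1}e^{(u_1-u_2)h\cdot\vec s}\cdots
s^{a_n}e^{u_nh\cdot\vec s}\big). \label{bracket}
\ee
For several sites, each with its own field, the bracket is the product over
sites. Since \eqref{bracket} is bounded by $s^ne^{s|{\rm Re}\,h|}$, the
exponential series and Gaussian averages below converge absolutely at fixed $N$.
With $\bar\sg=\int_0^1du\,\sg(u)$, Dyson's expansion gives
$[O\,e^{h'\cdot\bar\sg}]_h=[O]_{h+h'}$ and
\be
e^{NF}=\Big[\exp\bt\sum_{i<j}A_{ij}\int_0^1du\;\sg_i(u)\cdot\sg_j(u)\Big]_{te}.
\ee
Let $Q$ be the projection in $L^2([0,1];\mathbb C^3)$ onto functions of mean
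zero. Its kernel is $\delta(u-u')-1$. We split
\be
\int_0^1du\;\sg_i\cdot\sg_j=\bar\sg_i\cdot\bar\sg_j+B_{ij},\qquad
B_{ij}=\int_0^1du\;\sg_i\cdot Q\sg_j .
\ee

Set $\theta^2=2\bt_1\ep$ and $\Sigma=\theta^2I+\bt A$. The spectrum of $\Sigma$
lies in $[\half\theta^2,\frac32\theta^2]$. Let $\phi=(\phi_i)$ be a real
Gaussian field with mean $te$ at each site and covariance $\Sigma$ in each of
its three components. Let $g_i$ be independent standard Gaussian vectors. Then
\be
\E\exp\sum_j(\phi_j-te+i\theta g_j)\cdot\bar\sg_j
=\exp\bt\sum_{i<j}A_{ij}\,\bar\sg_i\cdot\bar\sg_j ,
\ee
since the average over $g$ cancels the diagonal of $\Sigma$. Consequently
\be
e^{NF}=\E_\phi W(\bt,\phi),\qquad
W(z,\phi)=\E_g\Big[\exp z\sum_{i<j}A_{ij}B_{ij}\Big]_{\phi+i\theta g}.
\label{W}
\ee

We study $W$ for complex $z$ and for all fields with $|{\rm Im}\,\phi_i|<r$,
where $r$ is a small constant. By \eqref{range} we can fix
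$\bt_3>\bt_2>\bt_1$, $\chi>s/2\pi$ and $\kappa>0$ such that
\be
\chi e^{4\kappa}\bt_3K<1 . \label{sub}
\ee
Further small constants will be chosen in the order $\eta$, $\alpha$, $r$,
$\ep$.

\subsection*{One site}

Put $w(h)=\E_g[1]_{h+i\theta g}$ and
$\omega_h(O)=\E_g[O]_{h+i\theta g}/w(h)$. For real $h_0,h'$ and a monomial $O$
of degree $n$, differentiation in $h'$ gives
\[
\big|[O]_{h_0+ih'}-[O]_{h_0}\big|\le s^{n+1}|h'|\,e^{s|h_0|} .
\]
Also $[1]_{h_0}=e^{f(|h_0|)}\ge e^{s|h_0|}/(2s+1)$. So, uniformly in
$h_0={\rm Re}\,h$,
\be
w(h)=e^{f(|h_0|)}\big[1+\cO(r+\theta)\big],\qquad
\omega_h(O)=\frac{[O]_{h_0}}{[1]_{h_0}}+\cO\big((r+\theta)s^n\big).
\label{one}
\ee
For real $h$ the error $r+\theta$ can be replaced by $\theta$. In particular
$|\omega_h(O)|\le Cs^n$. By cyclicity of the trace, $\omega_h(\sg(u))$ is
independent of $u$, so it is annihilated by $Q$.

Let $G_h$ be the operator with the bounded symmetric kernel
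$\omega_h(\sg^a(u)\sg^b(u'))$. First take $\theta=0$ and $h$ real. By a rotation
we may assume $h=te$. The $zz$ kernel is then constant, and the mixed
longitudinal-transverse kernels vanish. The $+-$ kernel is
$e^{-tu}\langle s^+s^-\rangle$, where $u\in(0,1)$ is the time difference modulo
one. Since
\[
(1-e^{-t})\langle s^+s^-\rangle=\langle[s^+,s^-]\rangle=2f'(t),
\]
the transverse part of $G_h$ is diagonal in the orthonormal basis of circularly
polarized Fourier modes, with eigenvalues
\be
\frac{f'(t)}{t\pm2\pi in},\qquad n\in\mathbb Z . \label{eig}
\ee
For $n\ne0$ their modulus is at most $s/2\pi$. By \eqref{one} we conclude that,
for small $r$ and $\theta$,
\be
\|QG_hQ\|\le\chi\qquad\mbox{whenever }|{\rm Im}\,h|<r . \label{chi}
\ee

\subsection*{Graphs}

Expand the exponential in \eqref{W}. Each term is a multigraph with $n_{ij}$
lines between $i$ and $j$, and it factorizes over connected components. Thus
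\be
\Xi(z,\phi)=\frac{W(z,\phi)}{\prod_iw(\phi_i)}
=\sum_{\{X_1,\ldots,X_m\}\ {\rm disjoint}}\rho(X_1)\cdots\rho(X_m).
\label{Xi}
\ee
Here $\rho(X)$ is a sum over connected multigraphs with vertex set $X$,
$|X|\ge2$. Each has the coefficient $\prod(zA_{ij})^{n_{ij}}/n_{ij}!$ and the
amplitude $(\bigotimes_i\omega_{\phi_i})(\prod B_{ij}^{n_{ij}})$.

The amplitude vanishes if some vertex has degree one. Otherwise the graph has
$|X|-1+\ell$ lines with $\ell\ge1$, and we claim that
\be
|\mbox{amplitude}|\le\chi^{|X|}\,C_1^{\ell} \label{amp}
\ee
for a constant $C_1$.

If $\ell=1$ the graph is a cycle, possibly of length two. Its amplitude is the
trace of a product of $|X|$ operators $QG_{\phi_i}Q$. We bound two of them in
Hilbert--Schmidt norm and the rest by \eqref{chi}.

If $\ell\ge2$, then $\sum_i(\deg i-2)=2(\ell-1)$. So there are at most
$2(\ell-1)$ branch vertices, of degree three or more. They are joined by at most
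$3(\ell-1)$ chains whose interior vertices have degree two. A chain with $n$
interior vertices contributes a kernel on $[0,1]^2$ of total variation at most
$C\chi^n$. For $n=0$ this kernel is $\delta-1$. For $n\ge1$ its $L^1$ norm is
bounded by its Hilbert--Schmidt norm, and we use \eqref{chi} on all factors but
one. At the branch vertices we use $|\omega_h(O)|\le Cs^{\deg}$, and their total
degree is at most $6(\ell-1)$. This proves \eqref{amp}.

To sum the graphs, write each as a spanning tree $T$ plus $\ell$ extra lines.
Every leaf of $T$ must touch an extra line, so the number $l(T)$ of leaves is at
most $2\ell$. Hence $C_1^\ell\le\eta^{l(T)}(C_1/\eta^2)^\ell$ for any
$\eta\in(0,1)$. Summing freely over the extra lines gives, for $|z|\le\bt_3$,
\be
|\rho(X)|\le\bar\rho(X)=\chi^{|X|}\big(e^{m(X)}-1\big)
\sum_{T\ {\rm on}\ X}\eta^{l(T)}\prod_{ij\in T}\bt_3|A_{ij}| , \label{rhobar}
\ee
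where $m(X)=C_1\eta^{-2}\bt_3\sum_{i<j\in X}|A_{ij}|$.

Give each vertex the weight $\chi'=\chi e^{4\kappa}$, each line the weight
$\bt_3|A_{ij}|$, and each vertex without descendants an extra factor $\eta$. Let
$Y_n$ be the sum over trees of height at most $n$ with a given root, maximized
over the root. Dropping the requirement that subtrees be disjoint, we get
\be
Y_0=\chi'\eta,\qquad Y_{n+1}\le\chi'\big(\eta+e^{\bt_3KY_n}-1\big).
\ee
By \eqref{sub} there is a $Y>0$ with $\chi'(e^{\bt_3KY}-1)<Y$. We fix $\eta$ so
small that $\chi'(\eta+e^{\bt_3KY}-1)\le Y$. Then $Y_n\le Y$ for all $n$.

The extra lines are controlled by expansion. Since $J_{ij}\ge0$, we have
$|A_{ij}|\le A_{ij}+2/N$, and therefore
\be
\sum_{i<j\in X}|A_{ij}|\le\big(\half\ep+|X|/N\big)\,|X| .
\ee
We can thus fix $\alpha>0$ such that, for all small $\ep$, $m(X)\le\kappa|X|$
whenever $|X|\le\alpha N$. We also have $m(X)\le C\bar A|X|^2$, where
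$\bar A=\max|A_{ij}|\le\ep$. For such $X$ it follows that
$e^{m}-1\le me^m\le C\bar Ae^{2\kappa|X|}$. Together with the tree bound this
gives
\be
\sum_{X\ni i,\ |X|\le\alpha N}\bar\rho(X)\,e^{2\kappa|X|}\le C\bar A .
\label{KP}
\ee

Let $\Xi_\alpha$ be the sum \eqref{Xi} restricted to sets of size at most
$\alpha N$. We use the convergence theorem for cluster expansions \cite{kp} in
the following form. If the left side of \eqref{KP} is at most
$\delta\le\kappa$ for every $i$, then the cluster series for $\ln\Xi_\alpha$
converges absolutely for all activities $|\rho|\le\bar\rho$, and the sums $R_X$
of the clusters with union $X$ satisfy
$\sum_{X\ni i}e^{\kappa|X|}\sup|R_X|\le\delta$. For small $\ep$ we obtain
\be
\Xi_\alpha=\exp\sum_XR_X,\qquad
\sum_{X\ni i}e^{\kappa|X|}\sup|R_X|\le C\bar A . \label{cluster}
\ee
Each $R_X$ is analytic in $z$ and $\phi$, vanishes at $z=0$, and depends only on
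the fields in $X$.

\subsection*{Large components}

To compare $\Xi$ with $\Xi_\alpha$ we need only a rough upper bound. Let
$\tilde g=(-zA)^{1/2}g'$, where $g'$ is another standard Gaussian field and the
symmetric square root is defined by the spectral theorem. Using $\tilde g$ to
linearize the term $-\bar\sg_i\cdot\bar\sg_j$ in $B_{ij}$, we get
\be
W(z,\phi)=\E\,\tr\exp\Big[-zH_A
+\sum_j(\phi_j+i\theta g_j+\tilde g_j)\cdot\vec s_j\Big]. \label{Wtr}
\ee
The inequality $|\tr e^M|\le\tr e^{(M+M^\dagger)/2}$, which follows from the
Trotter formula and H\"older's inequality, yields
\be
|W|\le e^{\bt_3\|H_A\|}\,\prod_ie^{f(|{\rm Re}\,\phi_i|)}\;
\E\,e^{s\sum_i|\tilde g_i|} .
\ee
Here $\sum_i|\tilde g_i|\le\half\sqrt{\bt_3\ep}\,(N+|g'|^2)$, so the last
average is at most $e^{C\sqrt\ep N}$. With \eqref{HA}, \eqref{one} and
\eqref{cluster} we find
\be
|\Xi/\Xi_\alpha|\le e^{C(r+\sqrt\ep)N}\qquad(|z|\le\bt_3).
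\ee

A contributing graph on $X$ has at least $|X|$ lines. Hence $\Xi/\Xi_\alpha-1$
has a zero of order greater than $\alpha N$ at $z=0$. By the Schwarz lemma,
\be
|\Xi/\Xi_\alpha-1|\le2\,e^{C(r+\sqrt\ep)N}(\bt_2/\bt_3)^{\alpha N}\le2e^{-cN}
\qquad(|z|\le\bt_2),
\ee
once $r$ and $\ep$ are small compared with the constant $\alpha$ already fixed.
We add $\ln(\Xi/\Xi_\alpha)$ to the term $R_X$ with $X=\{1,\ldots,N\}$. The
result is $W=e^U$, with
\be
U=\sum_i\ln w(\phi_i)+\sum_XR_X,\qquad
\sum_{X\ni i}|X|^m\sup|R_X|\le C_m\big(\bar A+e^{-cN}\big) \label{U}
\ee
for every $m$, on the domain $|z|<\bt_2$, $|{\rm Im}\,\phi_i|<r$.

For real $z$ and $\phi$, the real and imaginary parts of $\tilde g$ are
independent centered Gaussians. Taking the adjoint in \eqref{Wtr} only reverses
the signs of $g$ and ${\rm Im}\,\tilde g$, so $W$ is real. Likewise $w$ is real,
and it is positive by \eqref{one}. Thus $U$ is real at $z=0$, and by continuity
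it is real for $z=\bt\in[0,\bt_1]$.

Finally, $\nabla\ln w(h)=\omega_h(\bar\sg)$ is bounded and analytic for
$|{\rm Im}\,h|<r$. Let $I$ label the $3N$ coordinates of $\phi$. Cauchy's
estimates and \eqref{U} give, for real arguments,
\be
\max_{I_1}\sum_{I_2,\ldots,I_m}\sup_{\bt,\phi}
\big|\partial_\bt^n\partial_{I_1}\cdots\partial_{I_m}U\big|\le C_{m,n},\qquad
|\partial_\bt^{n+1}U|\le C_nN \label{Ubound}
\ee
for $m\ge1$ and $n\ge0$. The constants do not depend on $\ep$, because $r$ is
fixed.

\section{Bounding the derivatives}
\label{appB}

Let $\nu$ be the probability measure proportional to $e^U$ times the Gaussian
distribution of $\phi$. Differentiating \eqref{W} with respect to the mean and
the covariance gives $\partial_tF=\E_\nu O_1$ and $\partial_\bt F=\E_\nu O_2$,
where
\be
O_1=\frac1N\sum_ie\cdot\nabla_iU,\qquad
O_2=\frac{\partial_\bt U}{N}+\frac1{2N}\sum_{i,j}A_{ij}
\big(\nabla_i\cdot\nabla_jU+\nabla_iU\cdot\nabla_jU\big). \label{O}
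\ee
We shall bound the derivatives of these averages up to an arbitrary fixed order
$n_0$. To do so we construct $\nu$ for all $(\bt,t)$ from the same noise.

Let $\mathcal B$ be a standard Brownian motion in $\mathbb R^{3N}$, and put
$\xi(v)=\sqrt2\int_0^ve^{-(v-v')}d\mathcal B(v')$. Define $\phi(v)$ by
\be
\phi(v)=te+\Sigma^{1/2}\xi(v)
+\int_0^vdv'\,e^{-(v-v')}\,\Sigma\nabla U(\bt,\phi(v')). \label{lang}
\ee
This is the Langevin equation
$d\phi=(te-\phi+\Sigma\nabla U)\,dv+\sqrt2\,\Sigma^{1/2}d\mathcal B$, whose
invariant measure is $\nu$. For each noise path the solution is smooth in
$(\bt,t)$.

For random vectors we use the norms $\|V\|_p^p=(3N)^{-1}\sum_I\E|V_I|^p$. Regard
the suprema in \eqref{Ubound} as a measure on $m$-tuples of indices. Each of its
marginals is bounded by a constant times counting measure. H\"older's inequality
therefore gives
\be
\frac1N\,\E\sum_{I_1,\ldots,I_m}
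\big|\partial_\bt^n\partial_{I_1}\cdots\partial_{I_m}U\big|
\prod_{l=1}^m|V^{(l)}_{I_l}|\le C\prod_{l=1}^m\|V^{(l)}\|_{p_l}
\quad\mbox{if }\ \sum_l\frac1{p_l}\le1 . \label{hold1}
\ee
By duality, leaving one index free,
\be
\big\|\partial_\bt^n\nabla^{m+1}U(V^{(1)},\ldots,V^{(m)})\big\|_p
\le C\prod_{l=1}^m\|V^{(l)}\|_{p_l}
\quad\mbox{if }\ \sum_l\frac1{p_l}\le\frac1p . \label{hold2}
\ee

By \eqref{hyp} and the Riesz--Thorin theorem, the norm of $A$ on $\ell^p$ is at
most $\ep^{2/p}K^{1-2/p}$ for $p\ge2$. We can thus take $\ep$ so small that
\be
\|\Sigma\,\nabla^2U\,V\|_p\le\half\|V\|_p\qquad(2\le p\le2n_0).
\label{contract}
\ee
This is the only place where $\ep$ depends on the number of derivatives. The
case $p=2$ shows that two solutions of the Langevin equation with the same noise
approach each other at the rate $e^{-v/2}$. Hence the distribution of $\phi(v)$
converges to $\nu$.

Write $\partial^n$ for any derivative of total order $n$ in $(\bt,t)$. We claim
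that
\be
\sup_v\|\partial^n\phi(v)\|_{2n_0/n}\le C\qquad(1\le n\le n_0). \label{claim}
\ee
The $n$th $\bt$-derivative of $\Sigma^{1/2}$ is a constant times
$A^n\Sigma^{1/2-n}$, which has operator norm $\cO(\theta)$. So the coordinates
of $\partial^n(te+\Sigma^{1/2}\xi)$ are Gaussian with bounded mean and variance,
and this term is bounded in each norm $\|\cdot\|_p$ with $p$ finite.

By the chain rule, $\partial^n(\Sigma\nabla U)$ equals
$\Sigma\nabla^2U\,\partial^n\phi$ plus finitely many other terms. Each of those
is $\Sigma$ or $A$ applied to a vector
\be
\partial_\bt^{n'}\nabla^{m+1}U(\partial^{n_1}\phi,\ldots,\partial^{n_m}\phi),
\qquad m\ge0,\quad1\le n_l<n,\quad\sum_ln_l\le n .
\ee
If \eqref{claim} holds below order $n$, these vectors are bounded in
$\|\cdot\|_{2n_0/n}$ by \eqref{hold2}. Thus $\partial^n\phi$ solves a linear
Volterra equation whose source is bounded in $\sup_v\|\cdot\|_{2n_0/n}$. By
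\eqref{contract} its integral operator has norm at most $\half$ there. The
Neumann series proves \eqref{claim} at order $n$, and the claim follows by
induction.

Now evaluate \eqref{O} at $\phi(v)$ and differentiate at most $n_0$ times. The
terms linear in $U$ have bounded expected absolute value, by \eqref{Ubound},
\eqref{hold1} and \eqref{claim}. In the term with $\nabla_i\cdot\nabla_jU$ we
use $|A_{ij}|\le1$ and take two of the vectors in \eqref{hold1} to be constant.
In the quadratic term, every derivative of $\nabla U(\bt,\phi(v))$ of order at
most $n_0$ is bounded in $\|\cdot\|_2$ by \eqref{hold2}, and the
Cauchy--Schwarz inequality applies.

Difference quotients are averages of derivatives. So all difference quotients of
$\E O_1(\phi(v))$ and $\E O_2(\phi(v))$ up to order $n_0$ are bounded, uniformly
in $v$ and $N$. The functions $O_1,O_2$ are bounded and continuous, and letting
$v\to\infty$ gives the same bounds for $\partial_tF$ and $\partial_\bt F$. Since
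$F$ is smooth, its derivatives of orders $1$ to $n_0+1$ are bounded. Taking
$n_0=2k$ completes the proof of \eqref{main}.

\section{Locating the transition}
\label{appC}

Here we prove \eqref{shift}, allowing constants to depend on $\Lambda$. We have
$K=2$, both $\ep$ and $\theta^2$ are of order $d^{-1/2}$, and $\bar A\le1/d$.
Moreover
\be
\sum_jA_{ij}=\frac1N,\qquad \frac1N\sum_{i,j}A_{ij}^2=\frac1d+\cO(N^{-1}),
\qquad \frac1N\le d^{-4/3}. \label{reg}
\ee
We compute $\partial_\bt F=\E_\nu O_2$ with error $\cO(d^{-5/4})$.

First consider $R=\sum_XR_X$. The cluster series still converges, with sum
$\cO(N)$, when all activities are multiplied by a complex number of modulus
$cd$. By Cauchy's estimate, clusters of two or more sets therefore contribute
$\cO(N/d^2)$. Graphs with $\ell\ge2$ also contribute $\cO(N/d^2)$, as one sees
by replacing $e^m-1$ in \eqref{rhobar} with $e^m-1-m\le m^2e^m$.

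For cycles, use $|A_{ij}|\le J_{ij}+1/N$, with $J_{ii}=0$. The matrix on the
right has one eigenvalue $2$, and all others have modulus at most $\ep$. By
\eqref{amp} and \eqref{sub}, cycles of length $n\ge3$ contribute at most
\[
C\sum_{n\ge3}(\chi\bt_3)^n(2^n+N\ep^n)=\cO(1+Nd^{-3/2}).
\]
Only double lines remain, so
\be
R=\frac{z^2}{4}\sum_{i,j}A_{ij}^2\,\Tr(QG_{\phi_i}QG_{\phi_j})
+\cO(Nd^{-5/4}). \label{R2}
\ee
This holds uniformly for $|z|<\bt_2$ and may be differentiated in $z$.

Next, \eqref{lang} and the boundedness of the coordinates of $\nabla U$ give,
uniformly in $v$,
\be
\|\phi-te\|_4=\cO(\theta),\qquad
\|\phi-te-\Sigma^{1/2}\xi\|_2=\cO(\theta^2). \label{small}
\ee
Let $G^c$ be the connected two-point operator of one spin in the field $te$, at
$\theta=0$. It commutes with $Q$. Its restriction to constant functions is the
Hessian $M$ of $f(|h|)$ at $h=te$. The kernel of $G_h$ is Lipschitz in real $h$
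by Cauchy's estimate. So \eqref{one}, \eqref{R2} and \eqref{small} give
\be
\frac1N\,\E_\nu\,\partial_\bt U=\frac{\bt}{2d}\Tr(QG^c)^2+\cO(d^{-5/4}).
\ee

The term $\nabla_i\cdot\nabla_jU$ in \eqref{O} involves only $R$, because
$A_{ii}=0$. By \eqref{U} it contributes $\cO(d^{-2})$. For the last term,
\eqref{U}, \eqref{small} and Taylor's theorem give
\be
\nabla_iU=\nabla\ln w(te)+M(\Sigma^{1/2}\xi)_i+V_i,\qquad
\|V\|_2=\cO(\theta^2).
\ee
Here we used $\nabla^2\ln w(te)=M+\cO(\theta)$, from \eqref{one}. The constant
vector contributes $\cO(1/N)$ by \eqref{reg}, and $V$ contributes
$\cO(\ep\theta^3)=\cO(d^{-5/4})$. As $v\to\infty$, the covariance of $\xi$ tends
to the identity. Since $\Tr A\Sigma=\bt\Tr A^2$, we obtain
\be
\frac1{2N}\sum_{i,j}A_{ij}\,\E_\nu\,\nabla_iU\cdot\nabla_jU
=\frac{\bt}{2d}\Tr M^2+\cO(d^{-5/4}).
\ee

Add these contributions and integrate from $\bt=0$, where $F=f$. This gives
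\be
F=f+\frac{\bt^2}{4d}\,\Phi(t)+\cO(d^{-5/4}),\qquad
\Phi=\Tr(G^c)^2=f''(t)^2+\frac{f'(t)^2}{2\sinh^2\half t}. \label{F2}
\ee
The last expression follows from \eqref{eig} and
$\sum_n(t+2\pi in)^{-2}=(2\sinh\half t)^{-2}$.

For large $d$, the error term in \eqref{F2} has twenty bounded derivatives by
\eqref{main}. By \eqref{LK}, its second $t$-derivative is therefore
$\cO(d^{-9/8})$. From \eqref{fexp} one finds
$\Phi''(0)=-4\bt_0^{-3}-\bt_0^{-2}$. Equation \eqref{bc} becomes
\be
\frac{\bt_0}{\bt_c}=1-\frac1d\,\frac{\bt_c^2}{\bt_0^2}
\Big(1+\frac{\bt_0}{4}\Big)+\cO(d^{-9/8}),
\ee
which gives \eqref{shift}.

\end{document}
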